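\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\HH}{\mathrm{H}}

\title[Differentials for split Lie algebra extensions]{On the vanishing of differentials for split Lie algebra extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Degrijse and Petrosyan on the vanishing of differentials in the Hochschild-Serre spectral sequence of a split Lie algebra extension. It rests on the comparison theorem for resolutions and a direct sum decomposition. We also recover their bound on the length of the spectral sequence and their collapse results, apart from one case, for which we give a counterexample.
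\end{abstract}
\maketitle

\section{Introduction}

In \cite{DP}, D.~Degrijse and N.~Petrosyan carried the compatible actions of L.~Evens \cite{Evens} and T.~Brady \cite{Brady} over from groups to Lie algebras. They used them to show that certain differentials in the Hochschild-Serre spectral sequence of a split extension are zero. Their proof builds a free resolution for the semi-direct product and rewrites its cochain complex by means of two adjunctions. It then chases representatives through a filtration, once for each of two families of differentials. That the spectral sequence so obtained is the one of Hochschild and Serre is stated there without proof.

In this paper we prove their theorem with no new resolution, no adjunctions and no chase. Throughout,
\[ 0\to\fn\to\fg\to\fh\to 0 \]
is a split extension of Lie algebras over a field $k$, $M$ is a $\fg$-module, and $(E_r,d_r)$ is the Hochschild-Serre spectral sequence with coefficients in $M$. The field and the dimensions are arbitrary.

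\begin{theorem}\label{th:main}
Let $F\to k$ be a free $U(\fn)$-resolution with a compatible action of $\fh$, and assume that
\[ d^{q-1}:\Hom_\fn(F_{q-1},M)\to\Hom_\fn(F_q,M) \]
is zero. Then $d_r^{p,j}=0$ for all $p$, all $r\geq 2$ and all $j$ with $q\leq j\leq q+r-2$.
\end{theorem}

The extreme cases $j=q$ and $j=q+r-2$ are \cite[Theorem 1.1]{DP}. (All numbering in \cite{DP} refers to the arXiv version.)

The argument is as follows. Any free $U(\fg)$-resolution of $k$ maps to $F$, and the map is a homotopy equivalence over $U(\fn)$. So the spectral sequence can be computed from the complex of $\fh$-modules $\Hom_\fn(F,M)$. By hypothesis, this complex is the direct sum of its parts in degrees $<q$ and $\geq q$. The spectral sequence is then a direct sum too, and no differential passes from one summand to the other.

Both ingredients are classical. Deducing degeneration from a decomposition of a complex is an idea of P.~Deligne \cite{Deligne}; see U.~Jannsen \cite{Jannsen} for the Hochschild-Serre spectral sequence of a direct product of groups. Comparisons between different constructions of the spectral sequence are found in \cite{Barnes85} and \cite{Kunzer}. We prove what we need of both.

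The same method gives collapse results, without any further compatible actions having to be constructed.

\begin{theorem}\label{th:collapse}
Assume that $\fn$ acts trivially on $M$. The spectral sequence collapses at $E_2$ if either
\begin{itemize}
\item[(a)] $\fn=\fn_1\oplus\fn_2$, where the summands are both abelian, or both free and non-abelian; or
\item[(b)] $\fn$ is the direct sum, or the free product, of finitely many $\fh$-invariant subalgebras, each of which is abelian or free.
\end{itemize}
\end{theorem}

For direct sums, compare \cite[Corollary 1.4]{DP2}. Theorem \ref{th:collapse} contains all of \cite[Theorem 1.2]{DP} except for the case where $\fn$ is the direct sum of a non-abelian free Lie algebra and a non-zero abelian one. That case is false: Example \ref{ex:counter} gives a non-zero $d_2$ for every such kernel.

In \cite{Barnes}, D.~Barnes bounded the length $l$ of the spectral sequence for nilpotent kernels. Here $l$ is the least $t\geq 2$ such that $d_r=0$ for all $r\geq t$. We also reprove the extension of his bound given in \cite[Theorem 1.3]{DP}.

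\begin{theorem}\label{th:length}
Assume that $\dim_k\fn=m<\infty$ and that $\fn$ acts trivially on $M$. Then
\begin{itemize}
\item[(a)] $d_r^{p,m}=0$ for all $p$ and all $r\geq 2$;
\item[(b)] $l\leq\max\{2,m\}$;
\item[(c)] if $m\geq 1$, then $\HH^p(\fh,\HH^m(\fn,M))\oplus\HH^{p+m}(\fh,M)$ embeds in $\HH^{p+m}(\fg,M)$ for all $p$.
\end{itemize}
\end{theorem}

The condition $m\geq 1$ in (c) is implicit in \cite{DP}; for $m=0$ the same term would be counted twice.

\section{Notation and preliminary results}

We fix a splitting and regard $\fh$ as a subalgebra of $\fg$. Complexes are concentrated in non-negative degrees. For a Lie algebra $\fa$ and an $\fa$-module $N$, let $C(\fa,N)=\Hom_k(\Lambda\fa,N)$ be the standard cochain complex, with differential
\begin{equation}\label{eq:d}
\begin{split}
(df)(x_1,\dots,x_n)={}&\sum_i(-1)^{i+1}x_if(\dots,\hat x_i,\dots)\\
&+\sum_{a<b}(-1)^{a+b}f([x_a,x_b],\dots,\hat x_a,\dots,\hat x_b,\dots).
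\end{split}
\end{equation}
The usual action
\begin{equation}\label{eq:action}
(\alpha f)(s_1,\dots,s_j)=\alpha f(s_1,\dots,s_j)-\sum_b f(s_1,\dots,[\alpha,s_b],\dots,s_j)
\end{equation}
makes $C(\fn,M)$ a complex of $\fh$-modules.

Given any cochain complex $(D,d_D)$ of $\fh$-modules, let $E(D)$ be the spectral sequence of the double complex $C^p(\fh,D^j)$, with total differential $d_\fh+(-1)^pd_D$, filtered by $p$. We call $j$ the \emph{row}, so that $d_r$ goes from row $j$ to row $j-r+1$. Two complexes of $\fh$-modules are \emph{equivalent} if they are joined by a finite zigzag of $\fh$-linear quasi-isomorphisms.

\begin{lemma}\label{lem:E}
\begin{itemize}
\item[(a)] Equivalent complexes have isomorphic spectral sequences from the first page on.
\item[(b)] If $d_D:D^{q-1}\to D^q$ is zero, then every differential of $E(D)$ from a row $\geq q$ to a row $<q$ is zero.
\end{itemize}
\end{lemma}

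\begin{proof}
(a) The functor $\Hom_k(\Lambda^p\fh,-)$ is exact, so $E_1^{p,j}(D)=C^p(\fh,\HH^j(D))$. Hence a quasi-isomorphism induces a map of spectral sequences that is bijective on the first page, and therefore on all later pages.

(b) We have $D=D^{<q}\oplus D^{\geq q}$ as complexes of $\fh$-modules, so $E(D)=E(D^{<q})\oplus E(D^{\geq q})$. The first summand lives in the rows $<q$ and the second in the rows $\geq q$.
\end{proof}

We use the original definition of the Hochschild-Serre spectral sequence \cite{HS}. It comes from the filtration of $C(\fg,M)$ whose $p$-th term, in degree $n$, consists of the cochains that vanish whenever $n-p+1$ arguments lie in $\fn$. For a split extension this definition unwinds as follows.

\begin{lemma}\label{lem:HS}
The Hochschild-Serre spectral sequence is $E(C(\fn,M))$.
\end{lemma}

\begin{proof}
Since $\Lambda\fg=\Lambda\fh\otimes_k\Lambda\fn$, evaluation on tuples $(\alpha_1,\dots,\alpha_p,s_1,\dots,s_j)$, with $\alpha_a\in\fh$ and $s_b\in\fn$, identifies $C(\fg,M)$ with $\bigoplus C^p(\fh,C^j(\fn,M))$. The filtration becomes the filtration by $p$. Evaluate \eqref{eq:d} on such a tuple. The terms containing $s_bf$ or $[s_a,s_b]$ give $(-1)^pd_\fn$. The term containing $[\alpha_a,s_b]$ has sign $(-1)^{a+p+b}$, which becomes $(-1)^a$ when the bracket is moved to the place of $s_b$. By \eqref{eq:action}, these terms and those containing $\alpha_af$ or $[\alpha_a,\alpha_b]$ give $d_\fh$.
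\end{proof}

\section{Compatible actions}

\begin{definition}[{\cite[Definition 3.1]{DP}}]
A \emph{compatible action} of $\fh$ on a free $U(\fn)$-resolution $\varepsilon:F\to k$ is a representation $\alpha\mapsto\underline\alpha$ of $\fh$ by $k$-linear chain maps of $F$ such that $\varepsilon\underline\alpha=0$ and
\[ \underline\alpha(sv)-s\,\underline\alpha(v)=[\alpha,s]v \qquad (\alpha\in\fh,\ s\in\fn,\ v\in F). \]
\end{definition}

These conditions say precisely that $(s+\alpha)v=sv+\underline\alpha(v)$ makes $F\to k$ a resolution by $\fg$-modules. For any complex $F$ of $\fg$-modules, $\Hom_\fn(F,M)$ is a complex of $\fh$-modules under $(\alpha f)(v)=\alpha f(v)-f(\alpha v)$, naturally in $F$.

The basic example is the Chevalley-Eilenberg resolution $V=U(\fn)\otimes_k\Lambda\fn$ (see \cite[Theorem 7.7.2]{Weibel}, and compare \cite[Proposition 4.1]{DP}). Extend the action of $\fh$ on $\fn$ to actions by derivations on $U(\fn)$ and $\Lambda\fn$, and let $\fh$ act diagonally on $V$. The boundary map of $V$ is induced by a signed sum of composites of permutations of tensor factors, the product $U(\fn)\otimes\fn\to U(\fn)$ and the bracket $\fn\otimes\fn\to\fn$. All of these are $\fh$-linear, so the boundary map is too. Also $\varepsilon\underline\alpha=0$, and the displayed identity is the Leibniz rule in $U(\fn)$. So the action is compatible. Restriction to $1\otimes\Lambda\fn$ identifies $\Hom_\fn(V,M)$ with $C(\fn,M)$ as a complex of $\fh$-modules.

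\begin{proposition}\label{prop:compare}
If $\fh$ acts compatibly on the free $U(\fn)$-resolution $F\to k$, then $\Hom_\fn(F,M)$ is equivalent to $C(\fn,M)$.
\end{proposition}

\begin{proof}
Let $Q\to k$ be any free $U(\fg)$-resolution. By the comparison theorem \cite[Theorem 2.2.6]{Weibel}, the identity of $k$ lifts to $\fg$-linear chain maps $Q\to F$ and $Q\to V$. By the Poincar\'e-Birkhoff-Witt theorem, $U(\fg)$ is free over $U(\fn)$. So $Q$, $F$ and $V$ are all free $U(\fn)$-resolutions of $k$, and both maps are homotopy equivalences over $U(\fn)$. They therefore induce $\fh$-linear quasi-isomorphisms
\[ \Hom_\fn(F,M)\longrightarrow\Hom_\fn(Q,M)\longleftarrow\Hom_\fn(V,M)=C(\fn,M). \qedhere \]
\end{proof}

\section{Differentials in the spectral sequence of a split extension}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:HS}, Proposition \ref{prop:compare} and Lemma \ref{lem:E}(a), the spectral sequence agrees with $E(\Hom_\fn(F,M))$ from the first page on. By Lemma \ref{lem:E}(b), $d_r^{p,j}=0$ whenever $j\geq q>j-r+1$, that is, whenever $q\leq j\leq q+r-2$.
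\end{proof}

We turn to the applications. Write $\Lambda(\fn)=k\otimes_{U(\fn)}V$ for the standard chain complex of $\fn$. It is a complex of $\fh$-modules with homology $\HH_*(\fn,k)$, and its boundary map from degree $1$ to degree $0$ is zero. When $\fn$ acts trivially on $M$, we have $C(\fn,M)=\Hom_k(\Lambda(\fn),M)$ as complexes of $\fh$-modules.

\begin{proof}[Proof of Theorem \ref{th:collapse}]
We first reduce (a) to (b). If both summands are abelian, then so is $\fn$, and (b) applies with a single summand. Suppose that both are free and non-abelian, so that their centres are zero. For $\alpha\in\fh$, $u\in\fn_1$ and $v\in\fn_2$ we have
\[ [[\alpha,u],v]+[u,[\alpha,v]]=[\alpha,[u,v]]=0. \]
The first term lies in $\fn_2$ and the second in $\fn_1$, so both vanish. Hence the $\fn_2$-component of $[\alpha,u]$ is central in $\fn_2$, and so is zero. Thus $\fn_1$ is $\fh$-invariant, and by symmetry so is $\fn_2$.

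For (b), it is enough to show that $\Lambda(\fn)$ is equivalent to a complex with zero differential. Indeed, $\Hom_k(-,M)$ is exact, so the same then holds for $C(\fn,M)$, and Lemma \ref{lem:E}(b) applies for every $q$.

Let $\fn_i$ be the given subalgebras, and give $\HH_*(\fn_i,k)$ the zero differential. There is an $\fh$-linear quasi-isomorphism $\Lambda(\fn_i)\to\HH_*(\fn_i,k)$. If $\fn_i$ is abelian, it is the identity. If $\fn_i$ is free, it is the projection onto $k\oplus\fn_i/[\fn_i,\fn_i]$, because a free Lie algebra has no homology or cohomology above degree $1$ \cite[Corollary 7.2.5]{Weibel}. For a direct sum, the K\"unneth formula now gives a quasi-isomorphism
\[ \Lambda(\fn)=\bigotimes_i\Lambda(\fn_i)\longrightarrow\bigotimes_i\HH_*(\fn_i,k). \]
For a free product we use the $\fh$-linear chain maps
\[ \Lambda(\fn)\longleftarrow k\oplus\bigoplus_i\Lambda^{>0}(\fn_i)\longrightarrow k\oplus\bigoplus_i\HH_{>0}(\fn_i,k). \]
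The right one is a quasi-isomorphism by the above. So is the left one, by the standard computation of the homology of a free product, which we recall. Let $J$ and $J_i$ be the augmentation ideals of $U(\fn)$ and $U(\fn_i)$. The module $J$ represents derivations of $\fn$ into $\fn$-modules, and such a derivation is the same as a family of derivations of the $\fn_i$. Hence $J=\bigoplus_iU(\fn)\otimes_{U(\fn_i)}J_i$. As $U(\fn)$ is free over $U(\fn_i)$, for $j\geq 1$ the inclusions induce
\[ \HH_j(\fn,k)=\Tor^{U(\fn)}_{j-1}(k,J)=\bigoplus_i\Tor^{U(\fn_i)}_{j-1}(k,J_i)=\bigoplus_i\HH_j(\fn_i,k). \qedhere \]
\end{proof}

The next example shows that a free summand and an abelian summand cannot be mixed in part (a).

\begin{example}\label{ex:counter}
Let $\fn=\ff\oplus\fa$, where $\ff$ is free with at least two generators $x,y$, and $\fa$ is abelian with an element $t\neq 0$. Choose linear forms $x^*,y^*,t^*$ on $\fn$ that vanish on $[\fn,\fn]$ and are dual to $x,y,t$. Put
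\[ \alpha(s)=[x,s],\qquad \beta(s)=x^*(s)\,t \qquad (s\in\fn). \]
The map $\beta$ is a derivation, since it kills $[\fn,\fn]$ and has central image. Moreover $[\beta,\alpha]=\mathrm{ad}(\beta(x))=\mathrm{ad}(t)=0$. Let $\fh=k\alpha\oplus k\beta$, $\fg=\fn\rtimes\fh$ and $M=k$.

The form $\omega=t^*\wedge y^*$ is a $2$-cocycle of $\fn$, with $\alpha\omega=0$ and $\beta\omega=-x^*\wedge y^*$. We may take $x^*$ and $y^*$ to vanish on $\fa$. Then $\beta\omega$ is pulled back from a $2$-cocycle of $\ff$, so it is a coboundary. Thus $[\omega]\in\HH^2(\fn,k)^\fh=E_2^{0,2}$.

The element $z=\alpha-x$ of $\fg$ satisfies $[z,\beta]=t$ and $[z,y]=[\beta,y]=0$. So for every $2$-cocycle $\theta$ of $\fg$,
\[ 0=(d\theta)(z,\beta,y)=-\theta(t,y). \]
Coboundaries of $\fn$ also vanish on $(t,y)$, because $[t,y]=0$. But $\omega(t,y)=1$. Hence $[\omega]$ does not lie in the image of the restriction map $\HH^2(\fg,k)\to\HH^2(\fn,k)$, which is $E_\infty^{0,2}$. Since $\dim_k\fh=2$, the only differential that can be non-zero on $[\omega]$ is $d_2$. Therefore $d_2[\omega]\neq 0$.
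\end{example}

\begin{proof}[Proof of Theorem \ref{th:length}]
The boundary map $\Lambda^m\fn\to\Lambda^{m-1}\fn$ has a one-dimensional source, so it is injective or zero. If it is injective, then $\HH^m(\fn,M)=0$ and row $m$ vanishes from the first page on. If it is zero, then Lemma \ref{lem:E}(b) applies to $C(\fn,M)$ with $q=m$. This proves (a).

Lemma \ref{lem:E}(b) also applies with $q=1$, so no non-zero $d_r$ with $r\geq 2$ ends in row $0$. The rows above $m$ are zero. Hence a non-zero $d_r$ with $r\geq 2$ begins and ends in the rows $1,\dots,m-1$. This forces $r\leq m-1$ and proves (b).

It also shows that the rows $0$ and $m$ do not change after the second page. For $m\geq 1$, the spaces $E_2^{p,m}$ and $E_2^{p+m,0}$ are therefore two different graded pieces of the filtered vector space $\HH^{p+m}(\fg,M)$, which gives (c).
\end{proof}

\begin{remark}
\begin{itemize}\item[]
\item[--] The Hochschild-Serre spectral sequence is often defined as $E(\Hom_\fn(Q,M))$, with $Q$ a free $U(\fg)$-resolution of $k$; cf.\ \cite[\S 8.4]{Kunzer}. With this definition, Theorem \ref{th:main} needs only Lemma \ref{lem:E} and the single map $Q\to F$. The proof then works for non-split extensions as well, with $F$ any resolution of $k$ by $\fg$-modules that are free over $U(\fn)$.
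\item[--] The step of \cite{DP} that fails in Example \ref{ex:counter} is the commutator identity at the end of \cite[Example 4.9]{DP}. On the degree one module of the resolution used there, $\underline\alpha(1\otimes y)=x\otimes y-y\otimes x$ and $\underline\beta(1\otimes y)=0$. So $[\underline\beta,\underline\alpha](1\otimes y)=t\otimes y-y\otimes t$ is non-zero, although $[\beta,\alpha]=0$.
\end{itemize}
\end{remark}

\end{document}
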